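\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Optimal regularity with an arbitrary obstacle]
{Optimal regularity for Monge-Amp\`ere type functionals with an arbitrary obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimension two the solution of the obstacle problem for
Monge-Amp\`ere type functionals is $C^{1,1}$ for every convex obstacle, and is
$C^2$ when the obstacle is. In particular, a convex body of maximal affine area
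inside any convex body in $\R^3$ is $C^{1,1}$, with universal curvature bounds
after affine normalization. The $C^{1,1}$ regularity is optimal, and it fails in
dimensions $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

Obstacle problems for the affine area were introduced in higher dimensions by
Sheng, Trudinger and Wang \cite{STW}, following work of B\'ar\'any \cite{B} on plane
curves. Liu and Zhou \cite{LZ} treated the family of functionals
\begin{equation}\label{e101}
 J(u,\Omega)=\int_\Omega G(\det\partial^2u)-\int_\Omega fu,\qquad
 G(d)=\begin{cases} d^\alpha/\alpha, & 0<\alpha\le\frac1{n+2},\\
 \log d, & \alpha=0.\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $f\in L^\infty(\Omega)$, and
$\partial^2u$ is the almost everywhere defined Hessian of the convex function $u$.
The problem is to maximize $J$ in the class
\begin{equation}\label{e102}
 \mathcal S[\varphi,\psi]=\{u\in C(\overline\Omega):\ u\text{ convex},\
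 u|_{\partial\Omega}=\varphi,\ Du(\Omega)\subset D\varphi(\overline\Omega),\
 u\ge\psi\}.
\end{equation}
Throughout, $\varphi$ is smooth and uniformly convex near $\overline\Omega$, and the
obstacle $\psi$ is convex with $\psi<\varphi$ on $\partial\Omega$. There is a unique
maximizer \cite[Lemma 2.1]{LZ}. The Euler-Lagrange equation is
\begin{equation}\label{e103}
 L[u]:=U^{ij}w_{ij}=f,\qquad w=[\det D^2u]^{\alpha-1},
\end{equation}
where $(U^{ij})$ is the cofactor matrix of $D^2u$. This is Abreu's equation if
$\alpha=0$. If $\alpha=\frac1{n+2}$, then $-L[u]/(n+1)$ is the affine mean curvature
of the graph.

For $n=2$, both \cite{STW} and \cite{LZ} show that the maximizer is $C^{1,\gamma}$
for some $\gamma>0$, and that it is $C^{1,1}$ if the obstacle is uniformly convex.
Uniform convexity keeps the equation from degenerating at the contact set. It
excludes the most natural obstacles, such as polytopes, and any obstacle with a flat
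point. We show that no assumption on the obstacle is needed.

\begin{theorem}\label{t101}
Let $n=2$, $0\le\alpha\le\frac14$, and let $u$ be the maximizer of $J$ in
$\mathcal S[\varphi,\psi]$.
\begin{itemize}
\item[(i)] For every convex obstacle, $u\in C^{1,1}_{loc}(\Omega)$ and $Du$ is locally
quasiconformal. Moreover $u$ is twice differentiable at every point, and
$D^2u=\lambda A$, where $\lambda\ge0$ is upper semicontinuous and $A$ is a continuous
field of positive definite matrices with $\det A=1$.
\item[(ii)] If $\psi\in C^2(\Omega)$, then $u\in C^2(\Omega)$.
\end{itemize}
\end{theorem}

Thus the Hessian may vanish, but it cannot blow up or degenerate in one direction
only. Part (ii) improves on \cite{LZ} for uniformly convex obstacles as well. For
closed surfaces the estimate is universal.

\begin{theorem}\label{t102}
Let $K\subset\R^3$ be any convex body, and let $K_0$ have maximal affine area among
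the convex bodies contained in $K$. Then $\partial K_0$ is $C^{1,1}$, and it is $C^2$
if $\partial K$ is $C^2$. If affine coordinates are chosen so that
$B_1\subset K_0\subset B_3$, the principal curvatures $\kappa_1\le\kappa_2$ of
$\partial K_0$ satisfy
\[
 \kappa_2\le C_0\min\{1,\kappa_1\},
\]
where $C_0$ is an absolute constant.
\end{theorem}

Neither the regularity class nor the restriction to low dimensions in
Theorem~\ref{t101}(i) can be dispensed with.

\begin{theorem}\label{t103}
Let $0\le\alpha\le\frac1{n+2}$.
\begin{itemize}
\item[(i)] If $n=2$, there are data $\Omega,\varphi,\psi,f$ for which the maximizer is
not $C^2$.
\item[(ii)] If $n\ge4$, there are data with $f=0$ for which the maximizer is not
$C^{1,\gamma}_{loc}$ for some $\gamma<1$.
\end{itemize}
\end{theorem}

We have not been able to decide whether $C^{1,1}$ regularity holds for all convex
obstacles when $n=3$.

Theorems \ref{t101} and \ref{t102} rest on an interior Hessian estimate for the
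\emph{inequality} $L[u]\le N$. The same estimate extends the affine Bernstein theorem
of Trudinger and Wang \cite{TW00} to surfaces of nonnegative affine mean curvature.

\begin{theorem}\label{t104}
Let $u$ be smooth with $D^2u>0$ in a convex domain $\Omega\subset\R^2$, and let
$u\to+\infty$ at every finite boundary point of $\Omega$. If the graph of $u$ has
nonnegative affine mean curvature, it is an elliptic paraboloid.
\end{theorem}

The linear model for our problem is the biharmonic obstacle problem. For $C^2$
obstacles, Frehse \cite{F} proved $C^{1,1}$ regularity, and Caffarelli and Friedman
\cite{CF} proved $C^2$ regularity in the plane. The latter proof uses the boundedness
of the trace-free Hessian of $|x|^2\log|x|$ and the continuity principle for
potentials. Our estimate is a nonlinear, degenerate counterpart of the first fact, and
Section~5.2 follows their use of the second.

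We work in isothermal coordinates for the metric $D^2u$, a method going back to Lewy
and Heinz \cite{H}. In these coordinates $[\det D^2u]^{\alpha-1/2}$ is harmonic when
$L[u]=0$; see \cite{Ca,D}, and \cite{SXX}, where the normalized Hessian is also
studied. For supersolutions we find that $\log\det D^2u$ has finite Dirichlet integral
and a Laplacian of finite mass. The main point is that these two bounds control the
conformal class of $D^2u$ pointwise, with no lower bound on the determinant. This
comes from the similarity principle of Bers and Vekua \cite{V}, together with an
estimate for the Cauchy transform in the spirit of Wente \cite{W} and
M\"uller--\v Sver\'ak \cite{MS}.

The paper is arranged as follows. Section~2 collects the results we quote and proves
the estimate for the Cauchy transform. In Section~3 we approximate maximizers by
classical supersolutions. The Hessian estimate and Theorem~\ref{t104} are proved in
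Section~4, and Theorems \ref{t101} and \ref{t102} in Section~5. Section~6 contains the
examples of Theorem~\ref{t103}.

\section{Preliminaries}

In Sections 2--5 we take $n=2$ and $0\le\alpha\le\frac14$. Standard facts on
quasiconformal maps and the Cauchy transform can be found in \cite{AIM}.

\subsection{Local maximizers}

Let $\psi$ be continuous, not necessarily convex. A convex function $u\ge\psi$ with
$G(\det\partial^2u)\in L^1_{loc}(\Omega)$ is a \emph{local maximizer with obstacle
$\psi$} if $J(v,S)\le J(u,S)$ whenever $S\Subset\Omega$ is convex and open, $v\ge\psi$
is convex in $S$, and $v=u$ near $\partial S$. Such a modification does not change the
gradient image. Hence the maximizer in \eqref{e102} is a local maximizer.

The function $M\mapsto G(\det M)$ is concave and increasing on nonnegative matrices,
with derivative $wU$ at $M=D^2u>0$. On relatively compact convex subsets,
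$\int G(\det\partial^2u)$ is upper semicontinuous under locally uniform convergence
\cite[Lemma 2.2]{TW05}, \cite[Lemma 2.1]{LZ}, \cite{Z}. The total Gauss curvature of a
convex graph is at most $2\pi$, and $G(d)\le C(1+d^{1/4})$. So H\"older's inequality
gives, for smooth convex $v$ and a Borel set $E$,
\begin{equation}\label{e201}
 \int_EG(\det D^2v)\le C|E|+C\Big(\int_E(1+|Dv|)\Big)^{3/4}.
\end{equation}

\subsection{Known results}

The first result is \cite[Remark 4.1]{TW05}; for general $\alpha$ see
\cite[Lemma 2.2 and Remark 2.2]{LZ}.

\begin{lemma}\label{l201}
Let $u\in C^4(B_s(x_0))$ satisfy $D^2u>0$, $|Du|\le M$ and $L[u]\le N$. Then
$\det D^2u(x_0)\le C(\alpha,s,M,N)$.
\end{lemma}

\begin{lemma}[\cite{Le}]\label{l202}
Let $S$ be a bounded, smooth, uniformly convex domain, $2<q<\infty$, $g\in L^q(S)$ and
$\varepsilon>0$. There is a unique uniformly convex $u\in W^{4,q}(S)$ with $L[u]=g$ in
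$S$ and $u=0$, $w=\varepsilon$ on $\partial S$. Both $\|u\|_{W^{4,q}}$ and
$1/\det D^2u$ are bounded in terms of $S,\alpha,q,\varepsilon$ and $\|g\|_{L^q}$.
\end{lemma}

\begin{lemma}[\cite{A}]\label{l203}
A convex function of two variables whose Monge-Amp\`ere measure has bounded density is
differentiable at every point that is not interior to a line segment on its graph.
\end{lemma}

We also use the results on regularity mentioned above: the maximizer in
Theorem~\ref{t101} is strictly convex and $C^1$ \cite[Theorem 1.1]{LZ}, and the body
$K_0$ in Theorem~\ref{t102} has $C^1$ boundary \cite{STW}.

\subsection{The Cauchy transform}

Write $\mathcal Cg(z)=\frac1\pi\int_{\mathbb C}\frac{g(\zeta)}{z-\zeta}$, the integral
being with respect to area. For $g\in L^2$ with compact support,
$\db\mathcal Cg=g$ and $\|\nabla\mathcal Cg\|_2\le C\|g\|_2$, but $\mathcal Cg$ may be
unbounded.

\begin{lemma}\label{l204}
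Let $F,\Theta\in W^{1,2}(\mathbb C)$ have compact support. Suppose that $|\Theta|\le1$
and that $m=\Delta F$ is a finite measure. Then $\mathcal C(\Theta\,\dz F)$ is
continuous, and
\begin{equation}\label{e202}
 |\mathcal C(\Theta\,\dz F)|\le
 C\big(|m|(\mathbb C)+\|\nabla F\|_2\|\nabla\Theta\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $0\le\chi\in C_c^\infty((\frac14,4))$ such that the functions
$\chi_j(t)=\chi(4^jt)$, $j\in\mathbb Z$, sum to $1$ for $t>0$. Then
$\mathcal C(\Theta\,\dz F)=\sum_js_j$ almost everywhere, where
\[
 s_j(z)=-\frac1\pi\int\frac{\chi_j(|\zeta|^2)}{\zeta}\,(\Theta\,\dz F)(z+\zeta).
\]
Each $s_j$ is continuous. Put $g_j(t)=t^{-1}\int_0^t\chi_j$, so that $g_j\ge0$ and
$\sum g_j=1$. The smooth function $\omega_j=(\bar\zeta/\zeta)\,g_j(|\zeta|^2)$ satisfies
$\partial_{\bar\zeta}\omega_j=\chi_j(|\zeta|^2)/\zeta$. Therefore
\[
 \int\frac{\chi_j(|\zeta|^2)}{\zeta}\,\dz F(z+\zeta)
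 =-\frac14\int\omega_j(\zeta-z)\,dm(\zeta).
\]
Let $A_j=\{2^{-j-1}<|\zeta-z|<2^{-j+1}\}$. Split $\Theta$ into its mean over $A_j$ and
the remainder. Using the last identity for the mean and Poincar\'e's inequality for
the remainder, we get
\[
 |s_j(z)|\le\frac1{4\pi}\int g_j(|\zeta-z|^2)\,d|m|(\zeta)
 +C\|\nabla F\|_{L^2(A_j)}\|\nabla\Theta\|_{L^2(A_j)}.
\]
The annuli have bounded overlap, so summation gives \eqref{e202}.

Since $F\in W^{1,2}$, testing with logarithmic cut-off functions shows that $m$ has no
atoms. Moreover $\sum_{j\ge k}g_j(t)\le\min\{1,4^{1-k}/t\}$. Hence
$\sum_{j\ge k}|s_j|\to0$ uniformly as $k\to\infty$. On a bounded set, $s_j$ vanishes
when $-j$ is large. So the sum is continuous.
\end{proof}

\section{Approximations}

We adapt the penalty method of \cite{TW05,LZ}. An extra term in the penalty identifies
the limit without any appeal to uniqueness.

\begin{lemma}\label{l301}
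Let $u$ be a local maximizer with obstacle $\psi$ in a convex domain $\Omega$. Suppose
that $S=\{u<0\}\Subset\Omega$ and that $S'=\{u<-h\}$ is nonempty, where $h>0$. Then there
are uniformly convex functions $u_k\in C^{4,\gamma}(\overline{S'})$, converging
uniformly to $u$, such that
\begin{equation}\label{e301}
 L[u_k]=g_k-\beta_k\quad\text{in }S',\qquad |g_k|\le\|f\|_\infty+1,\quad\beta_k\ge0,
\end{equation}
and $\beta_k=0$ wherever $u_k\ge\psi$.
\end{lemma}

\begin{proof}
\emph{The penalized equation.} Let $v_k=u*\eta_k+|x|^2/k\ge u$, where $\eta_k$ are
radial mollifiers. The domains $S_k=\{v_k<0\}\subset S$ are smooth and uniformly convex,
and they exhaust $S$. Choose smooth $f_k\to f$ in $L^1(S)$ with
$|f_k|\le\|f\|_\infty$, and smooth $\psi_k\le\psi$ converging uniformly to $\psi$ in
$S$. Put $b(t)=\max\{-1,\min\{t,1\}\}$ and $\chi=\dist(\cdot,S')$, and consider
\begin{equation}\label{e302}
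\begin{aligned}
 L[u_k]&=f_k+(1+k\chi)\,b(u_k-v_k)-k\,b\big((\psi_k-u_k)_+\big)&&\text{in }S_k,\\
 u_k&=0,\qquad w_k=1/k&&\text{on }\partial S_k.
\end{aligned}
\end{equation}
The right hand side is bounded and Lipschitz in $(x,u_k)$. By Lemma~\ref{l202} and
Schauder's fixed point theorem there is a uniformly convex solution
$u_k\in W^{4,q}(S_k)$, and it is $C^{4,\gamma}$ in the interior. As $\chi=0$ in $S'$,
\eqref{e301} holds. It remains to prove convergence.

\emph{An energy inequality.} Let $\nu$ be the outer normal and $\kappa$ the curvature
of $\partial S_k$. There $U_k^{\nu\nu}=\kappa\,\partial_\nu u_k$. By concavity and
integration by parts,
\begin{align*}
 \int_{S_k}\big[G(\det D^2v_k)-G(\det D^2u_k)\big]
 \le{}&\int_{S_k}L[u_k](v_k-u_k)\\
 &+\frac1k\int_{\partial S_k}\kappa\,\partial_\nu u_k\,(\partial_\nu v_k-\partial_\nu u_k).
\end{align*}
The last term is at most $2\pi k^{-1}\sup_{S_k}|Dv_k|^2\le C/k$. Let $J_k$ be the
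functional \eqref{e101} with $f_k$ in place of $f$ and $S_k$ in place of $\Omega$, and let
$\Phi(t)=t\,b(t)$. Since $v_k\ge\psi_k$, we obtain
\begin{equation}\label{e303}
 \int_{S_k}\Big[(1+k\chi)\Phi(u_k-v_k)+k\Phi\big((\psi_k-u_k)_+\big)\Big]
 \le J_k(u_k)-J_k(v_k)+\frac Ck.
\end{equation}
We have $D^2v_k\ge(\partial^2u)*\eta_k$, so Jensen's inequality gives
$\liminf J_k(v_k)\ge J(u,S)$.

\emph{Passage to the limit.} The level curves of $u_k$ are convex, so by the coarea
formula
\begin{equation}\label{e304}
 \int_{\{u_k>-t\}}|Du_k|\le t\,|\partial S|\qquad(t>0).
\end{equation}
With $M_k=\sup|u_k|$, \eqref{e201} and \eqref{e304} bound the right hand side of
\eqref{e303} by $C(1+M_k)$. By convexity, $|u_k|\ge cM_k$ on a fixed disc compactly
contained in $S\setminus\overline{S'}$. So the left hand side is at least $ck(cM_k-C)$.
Hence $M_k$ is bounded, and a subsequence of $u_k$ converges locally uniformly in $S$
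to a convex function $\bar u$. By \eqref{e303}, $\bar u\ge\psi$ in $S$ and $\bar u=u$ in
$S\setminus S'$. Therefore $J(\bar u,S)\le J(u,S)$.

Let $0<t<h$. On $\{u\le-t\}$ we use upper semicontinuity. On the collar
$E_t=S_k\cap\{u>-t\}$, convexity gives $u_k>-2t$ for large $k$. So by \eqref{e201} and
\eqref{e304},
\[
 \int_{E_t}G(\det D^2u_k)\le C|E_t|+C(|E_t|+t)^{3/4},
\]
which tends to zero with $t$, uniformly in large $k$. It follows that
$\limsup J_k(u_k)\le J(\bar u,S)$. Now \eqref{e303} yields
$\int_S\Phi(\bar u-u)\le J(\bar u,S)-J(u,S)\le0$, and so $\bar u=u$.
\end{proof}

\section{A priori estimates}

In Sections 4.1 and 4.2, $u\in C^{4,\gamma}$ satisfies $D^2u>0$ in a neighborhood of the
compact convex set $\{u\le2h\}\subset B_R$, and
\begin{equation}\label{e401}
 u(0)=0,\quad Du(0)=0,\qquad |Du|\le M\ \text{ and }\ L[u]\le N\ \text{ in }\{u<2h\}.
\end{equation}
Constants depend only on $\alpha,h,R,M,N$, and on $\rho$ when so indicated. We set
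\[
 S=\{u<h\},\qquad\lambda=\sqrt{\det D^2u},\qquad\delta=\frac h{2R},\qquad
 Z=\{x\in S:|Du|\le\delta\}.
\]
By Lemma~\ref{l201} and the divergence theorem,
\begin{equation}\label{e402}
 \lambda\le C\ \text{ in }S,\qquad\int_S\tr D^2u\le C.
\end{equation}
By convexity, $|Du|\ge2\delta$ on $\partial S$, and $Du$ maps $Z$ homeomorphically onto
$\overline B_\delta$.

\subsection{Isothermal coordinates}

Let $X:\D\to S$ be an orientation preserving conformal map from the unit disc onto
$(S,u_{ij}dx_idx_j)$ with $X(0)=0$. It is a $C^3$ diffeomorphism. Let $\cJ>0$ be its
Jacobian and $\D_\rho=\{|z|<\rho\}$. We regard functions on $S$ as functions of $z$, and
$\nabla,\Div,\Delta$ refer to $z$. Conformality means that
\begin{equation}\label{e403}
 \lambda\,\nabla X^i\cdot\nabla X^j=\cJ\,U^{ij}.
\end{equation}
Hence $\int_\D\lambda\nabla\xi\cdot\nabla\eta=\int_SU^{ij}\xi_i\eta_j$ for test
functions $\eta$. As $U$ is divergence free,
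\begin{equation}\label{e404}
 \Div(\lambda\nabla\xi)=\cJ\,U^{ij}\xi_{ij}.
\end{equation}
Taking $\xi=w=\lambda^{2\alpha-2}$, we find
\begin{equation}\label{e405}
 \Delta r=\frac{1-2\alpha}{2-2\alpha}\,\cJ\,L[u],\qquad\text{where }r=\lambda^{2\alpha-1}.
\end{equation}

\begin{lemma}\label{l401}
Let $F=\frac12\log\lambda$. For every $\rho<1$,
\[
 \|\nabla F\|_{L^2(\D_\rho)}+\|\Delta F\|_{L^1(\D_\rho)}\le C_\rho.
\]
\end{lemma}

\begin{proof}
The function $F$ is a constant multiple of $\ell=\log r$. By \eqref{e402}, $r\ge c>0$.
So \eqref{e405} gives
\[
 \Delta\ell+|\nabla\ell|^2\le C\cJ,\qquad\int_\D\cJ=|S|\le C.
\]
Multiplying by the square of a cut-off function $\zeta$ and integrating, we get
$\int\zeta^2|\nabla\ell|^2\le C_\rho$. Also $|\Delta\ell|\le2C\cJ-\Delta\ell$, and
$-\int\zeta^2\Delta\ell=\int\nabla\zeta^2\cdot\nabla\ell\le C_\rho$.
\end{proof}

\begin{lemma}\label{l402}
There is a constant $\rho_0<1$ such that $X^{-1}(Z)\subset\D_{\rho_0}$.
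\end{lemma}

\begin{proof}
Let $p=Du\circ X$. By \eqref{e403} and \eqref{e402},
$\int_\D|\nabla p|^2=\int_S\lambda\tr D^2u\le C$. Suppose $z_0\in X^{-1}(Z)$ and
$|z_0|=1-\varepsilon>0$. The set $X^{-1}(Z)$ is connected and contains $0$. So for
$\varepsilon<t<1$ it meets the arc $\Gamma_t=\{z\in\D:|z-z_0/|z_0||=t\}$. At the ends of
$\Gamma_t$ we have $\liminf|p|\ge2\delta$. Hence $\int_{\Gamma_t}|\nabla p|\ge\delta$, and
$\int_{\Gamma_t}|\nabla p|^2\ge\delta^2/(\pi t)$. Integration in $t$ gives
$\delta^2\log(1/\varepsilon)\le C$.
\end{proof}

\subsection{The Hessian estimate}

For a unit vector $e\in\R^2$ define
\[
 \Psi=\Psi_e=\sqrt\lambda\;\dz(e\cdot X).
\]
By \eqref{e403},
\begin{equation}\label{e406}
 4|\Psi_e|^2=\cJ\,U^{ij}e_ie_j>0,
\end{equation}
so $\log\Psi$ has a continuous branch in $\D$. For $\xi=e\cdot X$, \eqref{e404} reads
$\dz\db\xi=-\db F\,\dz\xi-\dz F\,\db\xi$. Thus $\db\Psi=-\dz F\,\overline\Psi$, that is,
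\begin{equation}\label{e407}
 \db\log\Psi=-\Theta\,\dz F,\qquad\Theta=\overline\Psi/\Psi.
\end{equation}

\begin{lemma}\label{l403}
For every $\rho<1$ and every unit vector $e$,
\[
 \sup_{\D_\rho}\big|\log|\Psi_e|\big|+\|\nabla\log\Psi_e\|_{L^2(\D_\rho)}\le C_\rho.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e408}
 \int_\D|\Psi|^2\le C,\qquad\int_{\D_{\rho_0}}|\Psi|^2\ge c>0.
\end{equation}
The upper bound follows from \eqref{e406} and \eqref{e402}. If $e'$ is a unit vector
orthogonal to $e$, then $U(e,e)U(e',e')\ge\lambda^2$. Since $\int_Z\lambda^2=\pi\delta^2$
and $\lambda\le C$,
\[
 \int_ZU(e,e)\int_ZU(e',e')\ge\Big(\int_Z\lambda\Big)^2\ge c.
\]
Together with \eqref{e402} and Lemma~\ref{l402}, this gives the lower bound.

We may assume $\rho\ge\rho_0$. Fix $\rho<\rho_1<\rho_2<\rho_3<1$; the constants below
depend on $\rho$. Let $\zeta\in C_c^\infty(\D)$ equal $1$ on $\D_{\rho_3}$. Put
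$\tilde F=\zeta(F-\bar F)$, where $\bar F$ is the mean of $F$ over a disc
$\D_{\rho'}\supset\supp\zeta$, $\rho'<1$. By Lemma~\ref{l401} and Poincar\'e's inequality,
\[
 \|\nabla\tilde F\|_2+\|\Delta\tilde F\|_1\le C.
\]
Let $s=\mathcal C(\Theta\,\dz\tilde F)$. Then $\|s\|_{W^{1,2}(\D)}\le C$, so
$\int_\D e^{2|s|}\le C$ by Trudinger's inequality.

By \eqref{e407}, $\log\Psi+s$ is holomorphic in $\D_{\rho_3}$. Let $H$ be its real part.
As $H_+\le|\Psi|+|s|$, the mean value property and \eqref{e408} give $H\le C$ in
$\D_{\rho_2}$. On the other hand,
\[
 c\le\int_{\D_{\rho_0}}|\Psi|^2\le\sup_{\D_{\rho_0}}e^{2H}\int_\D e^{2|s|},
\]
so $\sup_{\D_{\rho_0}}H\ge-C$. By Harnack's inequality, $|H|+|\nabla H|\le C$ in
$\D_{\rho_1}$. Therefore $\nabla\log\Psi$, and with it $\nabla\Theta$, is bounded in
$L^2(\D_{\rho_1})$.

This allows us to improve the estimate for $s$. Take $\zeta_1\in C_c^\infty(\D_{\rho_1})$
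with $0\le\zeta_1\le1$ and $\zeta_1=1$ near $\overline{\D}_\rho$, and write
\begin{equation}\label{e409}
 s=\mathcal C(\zeta_1\Theta\,\dz\tilde F)+\mathcal C((1-\zeta_1)\Theta\,\dz\tilde F).
\end{equation}
The first term is bounded by Lemma~\ref{l204}. The second is bounded in $\D_\rho$,
because the kernel is bounded there. Hence $\log|\Psi|=H-\operatorname{Re}s$ is bounded
in $\D_\rho$.
\end{proof}

\begin{theorem}\label{t401}
Under \eqref{e401}, the eigenvalues $\lambda_1\le\lambda_2$ of $D^2u$ satisfy
\begin{equation}\label{e410}
 \lambda_2\le C\min\{1,\lambda_1\}\quad\text{in }Z,
\end{equation}
and $Z$ contains a disc $B_\varrho$. The constants $C$ and $\varrho>0$ depend only on
$\alpha,h,R,M,N$.
\end{theorem}

\begin{proof}
By \eqref{e406} and Lemma~\ref{l403}, both eigenvalues of $\cJ U$ lie between two
positive constants in $\D_\rho$. Thus
\begin{equation}\label{e411}
 \lambda_2\le C_\rho\lambda_1,\qquad C_\rho^{-1}\le\lambda\cJ\le C_\rho\qquad\text{in }\D_\rho.
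\end{equation}
Now \eqref{e410} follows from Lemma~\ref{l402} and $\lambda_1\le\lambda\le C$. Along a ray
from the origin we have $|Du(x)|\le C|x|$ until the ray leaves $Z$. So
$B_{\delta/C}\subset Z$.
\end{proof}

\subsection{Proof of Theorem \ref{t104}}

Here $\alpha=\frac14$ and $L[u]\le0$. We may assume $u(0)=0$, $Du(0)=0$ and $D^2u(0)=I$.
All sublevel sets of $u$ are then compact. By John's lemma, for each $h>0$ there is a
linear map $T_h$ such that, with $u_h=h^{-1}u\circ T_h$, the set $\{u_h<1\}$ contains a
unit disc and lies in $B_4$.

We claim that there is $t\in(0,\frac12)$, independent of $h$, with $|Du_h|\le1$ in
$\{u_h<2t\}$. The argument is that of \cite{TW00}. If the claim fails, a sequence of the
bodies $\{u_h\le x_3\le1\}$ converges to a convex body $Q$ having a boundary point with
two distinct supporting planes, $\{x_3=0\}$ and $\Pi$. Let $y$ be an extreme point of
$Q\cap\Pi\cap\{x_3=0\}$. Then $y$ is not interior to any segment on $\partial Q$. In
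suitable coordinates near $y$, the approximating surfaces are graphs of uniformly
Lipschitz convex functions. These satisfy $L\le0$, since the sign of the affine mean
curvature is affine invariant. By Lemma~\ref{l201}, the Monge-Amp\`ere measure of their
limit has bounded density. This contradicts Lemma~\ref{l203} at $y$.

So Theorem~\ref{t401} applies to $u_h$ with constants independent of $h$. Since
$D^2u_h(0)=h^{-1}T_h^{\,t}T_h$, we obtain $\|T_h\|\,\|T_h^{-1}\|\le C$. Hence the ratio of
the eigenvalues of $D^2u$ is uniformly bounded on the sets
\[
 Z_h=T_h\{|Du_h|\le\delta\}\supset T_hB_\varrho.
\]
If $\Omega$ were bounded, $\|T_h\|$ would be bounded and the sets $Z_h$ would exhaust
$\Omega$. Then $Du$ would map $\Omega$ quasiconformally onto $\R^2$, which is impossible.
So $\Omega$ is unbounded, $\|T_h\|\to\infty$, and the sets $Z_h$ exhaust $\R^2$. Thus
$\Omega=\R^2$, and the metric $D^2u$ is conformally equivalent to $\mathbb C$. By
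\eqref{e405}, $r$ is a positive superharmonic function on $\mathbb C$, hence constant. By
J\"orgens' theorem, $u$ is quadratic. \qed

\section{Regularity}

Theorems \ref{t101} and \ref{t102} both reduce to the following local statement.

\begin{theorem}\label{t501}
Let $u$ be a local maximizer with a continuous obstacle $\psi$ in a convex domain
$\Omega\subset B_R$. Suppose that $u$ is differentiable at $0$, that $u(0)=0$, $Du(0)=0$,
$|Du|\le M$, and that $\{u<4h\}\Subset\Omega$. There are constants $C$ and $\varrho>0$,
depending only on $\alpha,h,R,M,\|f\|_\infty$, such that the following hold in $B_\varrho$.
\begin{itemize}
\item[(i)] $u$ is $C^{1,1}$ and twice differentiable at every point, and the eigenvalues
of $D^2u$ satisfy $\lambda_2\le C\min\{1,\lambda_1\}$.
\item[(ii)] $D^2u=\lambda A$, where $A>0$ is continuous with $\det A=1$, and $\lambda$ is
upper semicontinuous and positive almost everywhere.
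\item[(iii)] If $\psi$ is $C^2$, then $u$ is $C^2$.
\end{itemize}
\end{theorem}

\subsection{$C^{1,1}$ regularity}

We prove (i) and (ii). Lemma~\ref{l301}, applied to $u-4h$, gives approximations $u_k$ in
$\{u<3h\}$. Since $u$ is differentiable at $0$, $Du_k(0)\to0$. For large $k$, the function
$u_k-u_k(0)-Du_k(0)\cdot x$ satisfies \eqref{e401}, with $M+1$ in place of $M$ and
$N=\|f\|_\infty+1$. By Theorem~\ref{t401}, $u\in C^{1,1}(B_\varrho)$ and $D^2u_k\to D^2u$
weakly$^*$ in $L^\infty(B_\varrho)$. Condition \eqref{e410} defines a closed convex set of
matrices, so it holds for $D^2u$ almost everywhere.

Let $X_k,\cJ_k,\lambda_k,F_k,r_k$ be the quantities of Section~4 for these functions, and
let $\Psi_{k,i}$ correspond to the coordinate vector $e_i$. We pass to subsequences
without comment.

By \eqref{e411}, the maps $X_k$ are uniformly quasiconformal on each $\D_\rho$. They are
bounded, and $X_k(\D_{\rho_0})\supset B_\varrho$. Hence they converge locally uniformly to
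a locally quasiconformal homeomorphism $X$, whose image contains $B_\varrho$. On $\D_\rho$
we have $F_k\le C$ and $e^{-2F_k}\le C_\rho\cJ_k$, so $F_k$ is bounded in $L^1_{loc}$. By
Lemmas \ref{l401} and \ref{l403}, with a suitable choice of branches,
\[
 F_k\to F,\qquad\log\Psi_{k,i}\to\log\Psi_i
\]
almost everywhere and weakly in $W^{1,2}_{loc}(\D)$. Moreover $\Delta F$ is a Radon
measure, and \eqref{e407} holds for the limits. By Trudinger's inequality, $r_k$,
$\nabla X_k$ and $\cJ_k$ converge in $L^q_{loc}$ for every $q<\infty$.

As in the proof of Lemma~\ref{l403}, $\log\Psi_i$ differs locally by a holomorphic
function from $-\mathcal C(\zeta_1\Theta\,\dz\tilde F)$. By Lemma~\ref{l204}, $\Psi_1$ and
$\Psi_2$ are therefore continuous. From \eqref{e403} and the definition of $\Psi$, the
matrix $A_k=D^2u_k/\lambda_k$ is given by
\[
 (A_k^{-1})^{ij}=\frac{\operatorname{Re}(\Psi_{k,i}\overline\Psi_{k,j})}
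 {\operatorname{Im}(\Psi_{k,1}\overline\Psi_{k,2})},\qquad
 4\operatorname{Im}(\Psi_{k,1}\overline\Psi_{k,2})=\lambda_k\cJ_k\ge C_\rho^{-1}.
\]
So $A_k$ converges almost everywhere to a continuous $A>0$ with $\det A=1$. Put
$\lambda=e^{2F}$. For $\eta\in C_c(B_\varrho)$ we pass to the limit in
$\int\eta\,D^2u_k=\int_\D\eta(X_k)\lambda_kA_k\cJ_k$. This gives
\begin{equation}\label{e501}
 D^2u=(\lambda A)\circ X^{-1}\quad\text{almost everywhere in }B_\varrho.
\end{equation}

By \eqref{e405} and \eqref{e301}, the function $r=\lambda^{2\alpha-1}$ satisfies
\begin{equation}\label{e502}
 \Delta r=g-\mu,\qquad g\in L^2_{loc}(\D),\quad\mu\ge0,\quad X(\supp\mu)\subset\{u=\psi\}.
\end{equation}
Locally, $r$ is thus a continuous function plus the logarithmic potential of a positive
measure. We take its lower semicontinuous representative, with values in $(0,\infty]$. The
value of this representative at each point is the limit of its means over small discs. It
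follows that $\lambda$ is upper semicontinuous and approximately continuous at every point.

Quasiconformal maps preserve points of density \cite{GK}. So every $x_0\in B_\varrho$ is a
Lebesgue point of the bounded function \eqref{e501}. The Hessians of
\[
 t^{-2}\big[u(x_0+tx)-u(x_0)-tDu(x_0)\cdot x\big]
\]
then converge in $L^1_{loc}$ to a constant as $t\to0$, and these functions converge in
$C^1_{loc}$ to the corresponding quadratic form. Hence $u$ is twice differentiable at $x_0$
and \eqref{e501} holds there. By approximate continuity, so does \eqref{e410}. This proves
(i) and (ii).

\subsection{$C^2$ regularity}

Assume $\psi\in C^2$, and identify $B_\varrho$ with its preimage under $X$. Let $\Lambda$ be
the positive part of the largest eigenvalue of $A^{-1}D^2\psi$. This is a continuous
function. We claim that
\begin{equation}\label{e503}
 \lambda=\Lambda\quad\text{on }\supp\mu.
\end{equation}
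At a point $z_0\in\supp\mu$ the function $u-\psi$ attains its minimum $0$. So
$\lambda A-D^2\psi\ge0$ at $z_0$. If this matrix is singular, \eqref{e503} holds at $z_0$.
If it is positive definite, $z_0$ is an isolated contact point, and hence an atom of $\mu$.
Then $r(z_0)=\infty$, so $\lambda(z_0)=0$ and $D^2\psi<0$ at $z_0$. Again \eqref{e503} holds.

Thus the restriction of $r$ to $\supp\mu$ is continuous, with values in $(0,\infty]$. By the
continuity principle for logarithmic potentials \cite[Theorem 3.1.3]{R}, $r$ is continuous at
every point of $\supp\mu$. It is continuous elsewhere by \eqref{e502}. So $\lambda$ is
continuous, and (iii) follows from (ii). \qed

\subsection{Proof of Theorems \ref{t101} and \ref{t102}}

The maximizer in Theorem~\ref{t101} is strictly convex and $C^1$. After subtracting an affine
function from $u$ and $\psi$, we can therefore apply Theorem~\ref{t501} near any point. The
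local fields $A$ agree on overlaps, since $\lambda>0$ almost everywhere. The map $Du$ is
injective with locally bounded distortion, hence locally quasiconformal. This proves
Theorem~\ref{t101}.

For Theorem~\ref{t102}, let $\mathcal M$ be the family of convex bodies $Q$ with
$B_1\subset Q\subset B_3$ whose affine area is at least that of every convex subset. By
John's lemma we may assume $K_0\in\mathcal M$.

The family $\mathcal M$ is compact. Indeed, let $Q_j\in\mathcal M$, $Q_j\to Q$, and let
$Q'\subset Q$ be convex. Then $(1-\varepsilon)Q'\subset Q_j$ for large $j$, and the upper
semicontinuity of affine area \cite{Lu} shows that $Q\in\mathcal M$.

By \cite{STW}, every member of $\mathcal M$ is $C^1$. So by compactness there is an absolute
constant $h>0$ with the following property. If $Q\in\mathcal M$ and $y\in\partial Q$, the cap
of $\partial Q$ of height $5h$ at $y$ is the graph, over the tangent plane at $y$, of a convex
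function $u$ with $|Du|\le1$. Replacing $u$ by a convex $v\ge u$, equal to $u$ outside a
compact set, produces a convex subset of $Q$. So $u$ is a local maximizer with $\psi=u$,
$\alpha=\frac14$ and $f=0$. Theorem~\ref{t501}(i) now gives the $C^{1,1}$ regularity, and the
curvature bound at $y$ with an absolute constant.

Near $y$ the map $Du$ is quasiregular and nonconstant, so it is not constant on any segment.
Hence $K_0$ is strictly convex, and its low caps have small diameter. Suppose now that
$\partial K$ is $C^2$. If $y\in\partial K_0\cap\partial K$, then on a low cap $u$ is a local
maximizer whose obstacle is the $C^2$ function representing $\partial K$. If $y$ is interior
to $K$, the same is true with a small negative constant as obstacle. In both cases
Theorem~\ref{t501}(iii) applies. \qed

\section{Examples}

Write $P=\frac12|x|^2$, $\mathcal A(u)=\int_\Omega G(\det\partial^2u)$ and $\sigma=wU$, so that
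$\sigma^{ij}_{ij}=L[u]$. Suppose that $u=\varphi$ near $\partial\Omega$, and that $u$ is
uniformly convex and $C^{3,1}$. Any $v\in\mathcal S[\varphi,\psi]$ remains convex when extended
by $\varphi$ to a neighborhood of $\overline\Omega$ \cite[Section 2]{TW05}. The singular part of
$D^2v$ is nonnegative. So concavity and integration by parts give
\begin{equation}\label{e601}
 \mathcal A(v)-\mathcal A(u)\le\int_\Omega L[u]\,(v-u).
\end{equation}

\subsection{Dimension two}

We prove Theorem~\ref{t103}(i). For small $\varepsilon>0$ let $v_\varepsilon(s)$, $s=|x|\le1$,
be the smooth radial convex function with $v_\varepsilon(0)=0$ and
\[
 [\det D^2v_\varepsilon]^{\alpha-1}=w=1-\frac\varepsilon2\log\big(s^2+e^{-2/\varepsilon}\big).
\]
The determinant $d(s)$ is increasing. Hence so is
$(v_\varepsilon'/s)^2=2s^{-2}\int_0^st\,d(t)\,dt$, and
\[
 L[v_\varepsilon]=\frac1s(v_\varepsilon'w')'
 =-\frac1s\Big(\frac{v_\varepsilon'}s\cdot\frac{\varepsilon s^2}{s^2+e^{-2/\varepsilon}}\Big)'\le0.
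\]
The eigenvalues of $D^2v_\varepsilon$ lie between fixed positive constants, and $w(0)=2$. As
$\varepsilon\to0$, $v_\varepsilon\to P$ smoothly in $\{\frac12\le s\le1\}$.

Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. For $k\ge1$ put $a_k=(2^{-k},0)$ and
$t_k=2^{-k-2}$, so that the discs $B_{t_k}(a_k)$ are disjoint and lie in $B_1$. Choose
$\varepsilon_k$ so small that $\phi_k=\zeta(v_{\varepsilon_k}-P)$ satisfies $D^2(P+\phi_k)\ge cI$
and $L[P+\phi_k]\le t_k^2$. Define
\[
 u=P+\sum_{k\ge1}t_k^2\,\phi_k\Big(\frac{x-a_k}{t_k}\Big).
\]
This function is convex and $C^{1,1}$, and $L[u]\le1$ away from the origin. It is not $C^2$,
since $\det D^2u=2^{1/(\alpha-1)}$ at each $a_k$ while $\det D^2u=1$ between the discs.

Take $\Omega=B_2$, $\varphi=P$, $f=(L[u])_+$ and $\psi=u-c(|x|-1)_+^4$ with $c>0$ small. Every
$v\in\mathcal S[\varphi,\psi]$ satisfies $v\ge u$ in $B_1$. Applying \eqref{e601} to the partial
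sums of $u$ and passing to the limit, we get $\mathcal A(v)-\mathcal A(u)\le\int f(v-u)$. So $u$
is the maximizer. \qed

\subsection{Dimensions $n\ge4$}

We prove Theorem~\ref{t103}(ii). Write $x=s\omega$ with $|\omega|=1$. For a spherical harmonic
$Y_l$ of degree $l$,
\[
 \Delta^2(s^aY_l)=(a-l)(a+l+n-2)(a-l-2)(a+l+n-4)\,s^{a-4}Y_l.
\]
At $a=2$ the coefficient is nonzero for $l=4$, and vanishes for $l=0,2$. Differentiating in $a$,
\[
 \Delta^2(s^2\log s)=2n(n-2)s^{-2},\qquad\Delta^2(s^2\log s\;Y_2)=-2n(n+2)s^{-2}Y_2.
\]
We have
\[
 \omega_1^4=\frac3{n(n+2)}+\frac6{n+4}\Big(\omega_1^2-\frac1n\Big)+Y_4
\]
for some $Y_4$. So for $\tau>0$ the equation $\Delta^2V=s^{-2}(\omega_1^4+\tau)$ has a solution
\[
 V=\sum_iq_ix_i^2\log s+s^2\phi(\omega),
\]
where $\phi$ is a multiple of $Y_4$ and
\[
 q_1=\frac3{n^2(n+2)}\Big[\frac1{2(n-2)}-\frac{n-1}{n+4}\Big]+\frac\tau{2n(n-2)}.
\]
The bracket is negative because $n\ge4$. Fix $\tau>0$ such that $q_1<0$.

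For small $\varepsilon>0$ let $T_t=\operatorname{diag}(t^{1-\varepsilon q_i})$, $t>0$, and define
$u$ by
\[
 u(T_t\omega)=t^2\big(\tfrac12+\varepsilon\phi(\omega)\big),\qquad u(0)=0.
\]
Then $u$ is continuous, it is real analytic away from the origin, and $u\circ T_t=t^2u$. On the
annulus $\{\frac12\le|x|\le2\}$ we have $u=P+\varepsilon V+O(\varepsilon^2)$ in $C^4$. Therefore
\[
 L[u]=-(1-\alpha)\,\varepsilon\,\Delta^2V+O(\varepsilon^2)<0,\qquad D^2u>0
\]
there, once $\varepsilon$ is small. Both inequalities are preserved by linear changes of variables
and by multiplication of $u$ by positive constants. So they hold in $\R^n\setminus\{0\}$, and $u$
is convex. On the first axis,
\[
 u(se_1)=c\,s^\beta\quad(s>0),\qquad1<\beta=\frac2{1-\varepsilon q_1}<2.
\]
As $u\ge u(0)=0$, the function $u$ is not $C^{1,\gamma}$ at the origin for $\gamma>\beta-1$.

It remains to realize $u$ as a maximizer with $f=0$. Fix $\varepsilon$. The operator $L$ is
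quasilinear and elliptic. By the Cauchy--Kovalevskaya theorem we can redefine $u$ in a thin shell
outside $\partial B_1$ as the solution of $L[u]=0$ with the same Cauchy data. The new function is
$C^{3,1}$ across $\partial B_1$, and $D^2u>0$ if the shell is thin enough. Let $\Omega$ be a ball
slightly larger than $B_1$, with boundary in the shell, and let $\psi=u-c(|x|-1)_+^4$ with $c>0$
small. Cutting off $u-P$ inside $B_1$ and smoothing near $\partial B_1$, we obtain a smooth,
uniformly convex $\varphi$ equal to $u$ near $\partial\Omega$.

Inequality \eqref{e601} holds for this $u$. Indeed, for small $\varepsilon$, homogeneity gives
$|D^k\sigma|\le C|x|^{-k-1}$ in $B_1$ for $k=0,1,2$, and $G(\det D^2u)$ is integrable. So inserting
a cut-off function that vanishes near the origin and equals $1$ outside $B_t$ produces an error
$O(t^{n-3})$, which tends to zero with $t$.

Finally, let $v\in\mathcal S[\varphi,\psi]$. In $B_1$ we have $v\ge u$ and $L[u]\le0$, and outside
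$B_1$ we have $L[u]=0$. Hence $\mathcal A(v)\le\mathcal A(u)$, and $u$ is the maximizer. \qed

\end{document}
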